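\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{coragain}{Corollary~\ref{cor:flow}}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\unskip\nobreak\hfill$\Diamond$\medskip}

\title{Induced Disjoint Paths Along a Spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Aboulker, Bonnet, Picavet, and Trotignon [ICALP~'25]: finding two mutually induced paths between prescribed terminals is NP-complete, even if the input is both a string graph and a subgraph of a fixed power of a planar graph of bounded degree.
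The original proof starts from a constrained form of \textsc{Planar 3-SAT} and draws its gadgets string by string.
Ours starts from unrestricted \textsc{Exact Cover}.
The graph is defined by two adjacency rules, and one formula gives all its strings, which are sine waves laid along a spiral.
We also recover the hardness of the flow variant, and the $2^{\Omega(\sqrt N)}$ lower bound on $N$-vertex graphs under the Exponential-Time Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \textsc{Induced $k$-Disjoint Paths} is a graph with $k$ pairs of \emph{terminals} $(s_1,t_1),\ldots,(s_k,t_k)$.
The task is to join each $s_i$ to $t_i$ by a path so that the $k$ paths are mutually induced; in particular, no two of them share a vertex or are linked by an edge.
The flow variant, \textsc{Induced Disjoint $S$--$T$ Paths}, specifies only two disjoint vertex sets $S,T$ of equal size, and the paths may match $S$ with $T$ in any way.

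If the paths only have to be disjoint, the problem is polynomial for every fixed~$k$~\cite{RS95}.
The induced problem is NP-complete already for $k=2$~\cite{Bienstock91,Fellows89}.
It becomes polynomial for every fixed $k$ on planar graphs~\cite{KK12} and on graphs of bounded genus~\cite{KK09}.
Korhonen and Lokshtanov~\cite{KL24} asked whether it can stay hard, for a fixed $k$, once an induced minor is excluded.
Aboulker, Bonnet, Picavet, and Trotignon~\cite{ABPT25} showed that it can.
Their hard instances are string graphs, so they do not have the 1-subdivision of $K_5$ as an induced minor~\cite{Sinden66}.
We give a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{thm:main}
\textsc{Induced 2-Disjoint Paths} is NP-complete, even on string graphs $G$ for which there is a subcubic planar graph $H$ such that $G$ is a subgraph of~$H^7$.
\end{theorem}

The theorem is stated in~\cite{ABPT25} with unspecified constants, and proved there with $H^{16}$.
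As in that paper, the same reduction yields a little more.

\begin{corollary}\label{cor:flow}
On a class of string graphs with bounded maximum degree and bounded twin-width, \textsc{Induced Disjoint $S$--$T$ Paths} with $|S|=|T|=2$ is NP-complete.
Under the Exponential-Time Hypothesis, it needs time $2^{\Omega(\sqrt N)}$ on the $N$-vertex graphs of this class.
\end{corollary}

Aboulker et al.\ go on to deduce that detecting certain fixed subcubic graphs as induced subdivisions or as induced minors is NP-complete.
We do not revisit these applications.

\paragraph*{Comparison with earlier work}

The only earlier proof that we know is the one in~\cite{ABPT25}.
It reduces from \textsc{Clause-Linked Planar E3-Occ 3-SAT}~\cite{FKMP95}, in which the incidence graph must remain planar after adding a cycle through the clauses.
Each variable becomes a $K_{2,4}$, and each 3-clause a 16-vertex gadget containing a $K_{4,4,4}$.
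The strings of these gadgets are given by drawings, which are adapted to the size of the clause and to the positions of its variables, and then assembled along a planar embedding of the formula.

Our proof needs no planar version of SAT, no embedding of the input, and no separate variable and clause gadgets.
We write the incidence matrix of an arbitrary set system along a spiral, one row per turn, so that the entries of each column line up on a ray.
Every entry gets six strings.
Whether two strings meet is read off a single equation, and one extremal argument excludes all unwanted routes.
The reduction is quadratic, whereas that of~\cite{ABPT25} is linear.
This costs nothing in Corollary~\ref{cor:flow}, since reaching \textsc{Planar 3-SAT} already takes a quadratic reduction.

Several ingredients are borrowed.
Running two paths side by side, so that each blocks the shortcuts of the other, goes back to Bienstock~\cite{Bienstock91} and is central in~\cite{ABPT25}, where bicliques keep the truth values consistent.
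Our graph also resembles the \emph{loom grids} (so named in~\cite{CMPR26}) that Bonnet and Chang~\cite{BC26} built for \textsc{Max Independent Set}.
There, a whole column is a biclique, and they use the fact that any of its edges dominates it.
Claim~\ref{clm:no-conflict} uses a bounded-degree form of this fact.
Finally, crossing curves encode incompatible choices of a path in the work of Kratochv\'il, Lubiw, and Ne\v{s}et\v{r}il~\cite{KLN91}, and taking graphs of functions as strings is classical~\cite{GRU83}.
The proof invokes no result from these papers.

\paragraph*{Open questions}

Two of our strings may meet more than once.
The proof therefore does not address the questions of~\cite{ABPT25} on 1-string graphs and on segment intersection graphs.

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$, and $[x,y]$ for a real interval.

\subsection{Paths, powers, and strings}

Two paths $P_1,P_2$ of a graph $G$ are \emph{mutually induced} if they are vertex-disjoint and every edge of $G$ with both ends in $V(P_1)\cup V(P_2)$ is an edge of $P_1$ or of~$P_2$.
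The \emph{power} $H^r$ has the same vertices as $H$, two of them being adjacent when their distance in $H$ is between 1 and~$r$.
A graph is \emph{subcubic} if all its degrees are at most~3.
It is a \emph{string graph} if one can assign to each vertex a simple curve in the plane, its \emph{string}, so that two distinct vertices are adjacent exactly when their strings meet.

\subsection{Exact covers}

Let $F_1,\ldots,F_k$ be subsets of a finite set~$U$.
An \emph{exact cover} is a set $I\subseteq[k]$ such that each element of $U$ belongs to $F_i$ for exactly one $i\in I$.
The problem \textsc{Exact Cover} asks whether there is one.
Its hardness is the only external result behind Theorem~\ref{thm:main}.

\begin{theorem}[Karp~\cite{Karp72}]\label{thm:karp}
\textsc{Exact Cover} is NP-complete.
\end{theorem}

\subsection{Facts used only for the corollary}

The Exponential-Time Hypothesis (ETH)~\cite{IP01} says that, for some $\delta>0$, no algorithm solves \textsc{3-SAT} on $\nu$ variables in time $O(2^{\delta\nu})$.
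The Sparsification Lemma has the following standard consequence.

\begin{theorem}[\cite{IPZ01}]\label{thm:eth}
Under the ETH, there is an $\varepsilon>0$ such that no algorithm solves \textsc{3-SAT} on $\nu$ variables and $\mu$ clauses in time $O(2^{\varepsilon(\nu+\mu)})$.
\end{theorem}

We do not need the definition of twin-width, only the next properties.

\begin{theorem}[\cite{TWW1,TWW2}]\label{thm:tww}
The class of planar graphs has bounded twin-width.
If a class has bounded twin-width, so does the class of its $r$-th powers, for each fixed~$r$.
If a class has bounded twin-width and bounded maximum degree, so does the class of its subgraphs.
\end{theorem}

\section{Hardness of \textsc{Induced 2-Disjoint Paths} in string graphs}\label{sec:hardness}

\begin{mainagain}
\textsc{Induced 2-Disjoint Paths} is NP-complete, even on string graphs $G$ for which there is a subcubic planar graph $H$ such that $G$ is a subgraph of~$H^7$.
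\end{mainagain}

\begin{proof}
Membership in NP is clear.
We reduce from \textsc{Exact Cover}, with subsets $F_1,\ldots,F_{n-1}$ of $U=\{0,\ldots,m-1\}$, where $m\geq1$ and $n\geq2$.
Set $L=mn$.
We list the incidence matrix row by row, with a $-1$ before each row and at the very end.
That is, for $\ell=jn+i\in\{0,\ldots,L\}$ with $0\leq i<n$, we put
\[
a_\ell=\begin{cases}
-1 & \text{if } i=0,\\
1 & \text{if } i\geq 1 \text{ and } j\in F_i,\\
0 & \text{otherwise.}
\end{cases}
\]

\textbf{The graph.}
The vertex set of $G$ is $\{0,\ldots,L\}\times\{0,1,2\}\times\{0,1\}$.
The vertex $(\ell,h,b)$ lies in \emph{layer}~$\ell$, and has \emph{height}~$h$ and \emph{bit}~$b$.
Two vertices $(\ell,h,b)$ and $(\ell',h',b')$ are joined by
\begin{itemize}
\item a \emph{step edge} if $\ell'=\ell+1$ and $h'=h+a_\ell b$;
\item a \emph{conflict edge} if $|\ell'-\ell|\in\{0,n\}$ and $b'\neq b$.
\end{itemize}
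The terminals are $s_p=(0,p,1)$ and $t_p=(L,p,1)$ for $p\in\{1,2\}$.
This instance has $6(mn+1)$ vertices and is built in polynomial time.

\medskip

The bits will say which sets are chosen, and the heights will count how often an element is covered.
Given bits $b_0,\ldots,b_L$, we write
\[
\sigma_\ell=\sum_{0\leq q<\ell}a_qb_q \qquad (0\leq \ell\leq L).
\]

\begin{claim}\label{clm:cover-to-paths}
An exact cover yields mutually induced paths from $s_1$ to $t_1$ and from $s_2$ to~$t_2$.
\end{claim}
\begin{proofofclaim}
Given an exact cover $I$, let $b_\ell=1$ if $(\ell \bmod n)\in I\cup\{0\}$, and $b_\ell=0$ otherwise.
For each $j\in U$, the nonzero terms $a_\ell b_\ell$ with $jn\leq\ell<(j+1)n$ are one $-1$ followed by one~$+1$.
So $\sigma_\ell\in\{-1,0\}$ for all $\ell$, and $\sigma_L=0$.
Hence, for $p\in\{1,2\}$, the vertices $(\ell,p+\sigma_\ell,b_\ell)$ with $\ell=0,\ldots,L$ form a path from $s_p$ to~$t_p$.
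The two paths are disjoint.
No conflict edge joins two of their vertices, since $b_\ell$ depends only on $\ell \bmod n$.
A step edge from $(\ell,p+\sigma_\ell,b_\ell)$ to the next layer ends at height $p+\sigma_{\ell+1}$, so the only step edges between their vertices are their own edges.
\end{proofofclaim}

For the converse, let $P_1,P_2$ be mutually induced paths such that $P_p$ starts at $s_p$ and ends in $\{t_1,t_2\}$.

\begin{claim}\label{clm:no-conflict}
No conflict edge has both ends in $V(P_1)\cup V(P_2)$.
\end{claim}
\begin{proofofclaim}
Otherwise, choose such an edge $uv$, and its end $u$, so that the layer $\ell$ of $u$ is as small as possible.
It is an edge of one of the paths, say~$P_1$.
The path $P_2$ goes from layer 0 to layer~$L$, and all its edges with an end in a layer smaller than $\ell$ are step edges.
So $P_2$ has a vertex $w$ in layer~$\ell$.
As $u$ and $v$ have different bits, one of them has a bit different from that of~$w$, and is thus adjacent to~$w$.
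This is an edge between $P_1$ and $P_2$, a contradiction.
\end{proofofclaim}

\begin{claim}\label{clm:paths-to-cover}
The paths $P_1,P_2$ yield an exact cover.
\end{claim}
\begin{proofofclaim}
By Claim~\ref{clm:no-conflict}, each path uses only step edges, and so visits every layer.
By the same claim, the vertices of $P_1\cup P_2$ in layer $\ell$ all have the same bit~$b_\ell$, and $b_\ell$ depends only on $\ell\bmod n$.
Note that $b_0=1$.
Let $I=\{i\in[n-1] : b_i=1\}$.

An edge of $P_p$ from layer $\ell$ to layer $\ell+1$ changes the height by $a_\ell b_\ell$.
Hence every vertex of $P_p$ in layer $\ell$ has height $p+\sigma_\ell$.
Both $1+\sigma_\ell$ and $2+\sigma_\ell$ are therefore in $\{0,1,2\}$, that is, $\sigma_\ell\in\{-1,0\}$.
For $j\in U$ we have $\sigma_{jn+1}=\sigma_{jn}-1$, which forces $\sigma_{jn}=0$.
Also $\sigma_{mn}=0$, as $P_1$ does not end at height~0.
Thus, for every $j\in U$,
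\[
0=\sigma_{(j+1)n}-\sigma_{jn}=-1+|\{i\in I : j\in F_i\}|,
\]
and $I$ is an exact cover.
\end{proofofclaim}

The reduction is therefore correct.
It remains to see that $G$ belongs to the required class.

\begin{claim}\label{clm:string}
The graph $G$ has a string representation.
\end{claim}
\begin{proofofclaim}
For a vertex $v=(\ell,h,b)$ and $x\in[\ell,\ell+1]$, let $y_v(x)=h+a_\ell b\,(x-\ell)$, which lies in $[-1,3]$.
The string of $v$ is traced, as $x$ ranges over $[\ell,\ell+1]$, by the point with polar angle $2\pi x/n$ and radius
\[
20\Bigl(1+\frac xn\Bigr)+y_v(x)+15\,(-1)^b\sin(2\pi x).
\]
The three terms are a spiral, a small offset, and a wave; see Figure~\ref{fig:waves}.
The radius is positive and the angle increases by less than $2\pi$, so the curve is simple.

Let $v=(\ell,h,b)$ and $v'=(\ell',h',b')$ be distinct.
Equating angles and radii, we see that their strings meet if and only if there are $x\in[\ell,\ell+1]$ and $k\in\mathbb Z$ with $x+kn\in[\ell',\ell'+1]$ and
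\begin{equation}\label{eq:meet}
20k+y_{v'}(x+kn)-y_v(x)\;=\;30\,(b'-b)\sin(2\pi x).
\end{equation}
The left-hand side is always within 4 of $20k$.

\emph{Adjacent vertices have meeting strings.}
For a step edge with $\ell'=\ell+1$, both sides of~\eqref{eq:meet} vanish at $k=0$ and $x=\ell+1$.
For a conflict edge, write $\ell'=\ell+kn$ with $|k|\leq1$.
As $x$ ranges over $[\ell,\ell+1]$, the left-hand side stays in $[-24,24]$, while the right-hand side takes both values $-30$ and~$30$.
By continuity, they agree somewhere.

\emph{Vertices with meeting strings are adjacent.}
Take a solution $(x,k)$ of~\eqref{eq:meet}.
If the two sides are nonzero, then $b\neq b'$, and $x$ is not an integer, so $\ell'=\ell+kn$.
Moreover $20|k|\leq 30+4$, so $|k|\leq1$ and $vv'$ is a conflict edge.
If the two sides are zero, then $k=0$ and $y_v(x)=y_{v'}(x)$.
When $\ell\neq\ell'$, we may assume by symmetry that $x=\ell+1=\ell'$; the equality reads $h+a_\ell b=h'$, and $vv'$ is a step edge.
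When $\ell=\ell'$, having $b=b'$ would give $h=h'$ and $v=v'$; so $b\neq b'$, and $vv'$ is a conflict edge.
\end{proofofclaim}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.4cm,y=0.1cm]
\foreach \pos in {0,1,2,3}{\draw[gray,dashed] (\pos,-17) -- (\pos,39);}
\foreach \tur/\lay/\coef in {0/0/0,0/1/1,0/2/0,1/0/0,1/1/0,1/2/0}{
  \foreach \hei in {0,1,2}{
    \draw[blue] plot[domain=0:1,samples=60] ({\lay+\x},{20*\tur+\hei+15*sin(360*\x)});
    \draw[red] plot[domain=0:1,samples=60] ({\lay+\x},{20*\tur+\hei+\coef*\x-15*sin(360*\x)});
  }
}
\node at (0.5,-20) {$\ell$};
\node at (1.5,-20) {$\ell+1$};
\node at (2.5,-20) {$\ell+2$};
\node at (0.5,42) {$\ell+n$};
\node at (1.5,42) {$\ell+n+1$};
\node at (2.5,42) {$\ell+n+2$};
\end{tikzpicture}
\caption{Six layers on two consecutive turns, with the spiral straightened.
Bit 0 is blue and bit 1 is red.
Here $a_{\ell+1}=1$ and the other five entries are~0.
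Within a column, waves with equal bits are disjoint, while waves with different bits cross if they are at most one turn apart.
The proof does not rely on this picture.}
\label{fig:waves}
\end{figure}

\begin{claim}\label{clm:power}
For some subcubic planar graph $H$, the graph $G$ is a subgraph of~$H^7$.
\end{claim}
\begin{proofofclaim}
Let $H_0$ be the graph on $\{0,\ldots,L\}$ in which two integers are adjacent if they differ by 1 or by~$n$.
Its degrees are at most~4, and it is planar: place $\ell$ at the point $x=\ell$ of the spiral, join $\ell$ to $\ell+1$ along the spiral, and join $\ell$ to $\ell+n$ by a radial segment between consecutive turns.
Replace each vertex $\ell$ by a small cycle through the six vertices of layer~$\ell$, and attach its edges, in their cyclic order, to distinct vertices of this cycle.
The resulting graph $H$ is planar and subcubic.
The layers of two adjacent vertices of $G$ are equal or adjacent in~$H_0$, so these vertices are at distance at most $3+1+3$ in~$H$.
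\end{proofofclaim}

The theorem now follows from Theorem~\ref{thm:karp}.
\end{proof}

\begin{coragain}
On a class of string graphs with bounded maximum degree and bounded twin-width, \textsc{Induced Disjoint $S$--$T$ Paths} with $|S|=|T|=2$ is NP-complete.
Under the Exponential-Time Hypothesis, it needs time $2^{\Omega(\sqrt N)}$ on the $N$-vertex graphs of this class.
\end{coragain}

\begin{proof}
Claims~\ref{clm:no-conflict} and~\ref{clm:paths-to-cover} did not prescribe which of $t_1,t_2$ each path reaches.
So the reduction is also correct for $S=\{s_1,s_2\}$ and $T=\{t_1,t_2\}$.
Its graphs have bounded maximum degree by Claim~\ref{clm:power}, and bounded twin-width by that claim and Theorem~\ref{thm:tww}.

For the lower bound, we recall the textbook reduction from \textsc{3-SAT} to \textsc{Exact Cover}.
The elements are the variables, the clauses, and the occurrences of literals.
For each variable and each truth value, one set consists of the variable and of the occurrences that this value makes false.
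For each occurrence $o$ in a clause $c$, we add the sets $\{c,o\}$ and~$\{o\}$.
An exact cover then amounts to an assignment together with one true occurrence in every clause.
With $\nu$ variables and $\mu$ clauses, there are $O(\nu+\mu)$ sets and elements, so $G$ has $N=O((\nu+\mu)^2)$ vertices.
We conclude by Theorem~\ref{thm:eth}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABPT25}
P.~Aboulker, \'E.~Bonnet, T.~Picavet, and N.~Trotignon.
Induced disjoint paths without an induced minor.
In \emph{ICALP 2025}, LIPIcs 334, article~4, 2025. arXiv:2502.05289.

\bibitem{Bienstock91}
D.~Bienstock.
On the complexity of testing for odd holes and induced odd paths.
\emph{Discrete Math.}, 90:85--92, 1991. Corrigendum: 102:109, 1992.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
Max Independent Set remains NP-hard when excluding a planar induced minor (and more).
arXiv:2609.11285, 2026.

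\bibitem{TWW2}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width II: small classes.
\emph{Combinatorial Theory}, 2(2), 2022.

\bibitem{TWW1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J. ACM}, 69(1), article~3, 2022.

\bibitem{CMPR26}
J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
What remains of the planar induced minor conjectures?
arXiv:2611.09627, 2026.

\bibitem{Fellows89}
M.~R. Fellows.
The Robertson--Seymour theorems: a survey of applications.
\emph{Contemp. Math.}, 89:1--18, 1989.

\bibitem{FKMP95}
M.~R. Fellows, J.~Kratochv\'il, M.~Middendorf, and F.~Pfeiffer.
The complexity of induced minors and related problems.
\emph{Algorithmica}, 13:266--282, 1995.

\bibitem{GRU83}
M.~C. Golumbic, D.~Rotem, and J.~Urrutia.
Comparability graphs and intersection graphs.
\emph{Discrete Math.}, 43:37--46, 1983.

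\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62:367--375, 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63:512--530, 2001.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KK12}
K.~Kawarabayashi and Y.~Kobayashi.
A linear time algorithm for the induced disjoint paths problem in planar graphs.
\emph{J. Comput. Syst. Sci.}, 78:670--680, 2012.

\bibitem{KK09}
Y.~Kobayashi and K.~Kawarabayashi.
Algorithms for finding an induced cycle in planar graphs and bounded genus graphs.
In \emph{SODA 2009}.

\bibitem{KL24}
T.~Korhonen and D.~Lokshtanov.
Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results.
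In \emph{SODA 2024}.

\bibitem{KLN91}
J.~Kratochv\'il, A.~Lubiw, and J.~Ne\v{s}et\v{r}il.
Noncrossing subgraphs in topological layouts.
\emph{SIAM J. Discrete Math.}, 4:223--244, 1991.

\bibitem{RS95}
N.~Robertson and P.~D. Seymour.
Graph minors XIII: the disjoint paths problem.
\emph{J. Combin. Theory Ser.~B}, 63:65--110, 1995.

\bibitem{Sinden66}
F.~W. Sinden.
Topology of thin film RC circuits.
\emph{Bell System Tech. J.}, 45:1639--1662, 1966.

\end{thebibliography}

\end{document}
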